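# A short proof of the spanning book theorem for minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai, Fang and Lin proved that a large graph of maximum spectral radius with no minor in a given family contains a spanning book. We give a short proof consisting of one estimate of a quadratic form and one exchange of edges. For finite families it uses only the Perron–Frobenius theorem and elementary arguments. For infinite families it also uses Higman's lemma. We then deduce the two companion theorems of Zhai, Fang and Lin.

## 1. Introduction

Graphs are finite and simple. We write $|G|$, $e(G)$, $\alpha(G)$ and $\rho(G)$ for the order, size, independence number and adjacency spectral radius of $G$. The symbols $\vee$ and $\cup$ denote join and disjoint union. The *book* $B_{s,m}$ is $K_s\vee mK_1$.

Fix a nonempty family $\mathcal H$ of graphs, possibly infinite, and put
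$$k=\min_{H\in\mathcal H}\bigl(|H|-\alpha(H)-1\bigr).$$
Let $\alpha$ be the least independence number of a member attaining this minimum. These are the parameters $\gamma_{\mathbb H}$ and $\alpha_{\mathbb H}$ of [10], and as there we assume $k\ge1$. Call a graph *free* if it has no minor in $\mathcal H$. Call it *extremal* if it has the largest spectral radius among the free graphs of its order.

**Theorem 1.** *For all sufficiently large $n$, every extremal graph $G$ of order $n$ contains a spanning book $B_{k,n-k}$. Moreover,*
$$\sqrt{kn}+\frac{k-1}{2}-O(n^{-1/2})\;\le\;\rho(G)\;\le\;\sqrt{kn}+\frac{k+\alpha-2}{2}+O(n^{-1/2}).$$

This is the main theorem of Zhai, Fang and Lin [10, Theorem 1.1], with the upper bound lowered by $1/2$. The improvement comes from a degree bound that also appears later in [10].

### Previous work

Tait and Tobin [8] settled the planar and outerplanar cases. Tait [7] and Zhai and Lin [11] settled complete and complete bipartite minors. A general theorem of Byrne, Desai and Tait [1] covers further cases, under hypotheses on the edge-extremal graphs. The result of [10] was extended to forbidden subdivisions in [12]. Wu, Kang and Ni [9] proved a stability theorem for families with linear Turán number.

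The proof in [10] has three stages.

1. Five lemmas, using several eigenvector thresholds, produce a set $L$ of $k$ almost dominating vertices.
2. An absorbing argument inserts the vertices not joined to all of $L$ into a long path. It uses eight claims, three auxiliary graphs, minimal minor models, and the Ding–Johnson–Seymour bound for graphs with no star minor.
3. A further exchange shows that $L$ is a clique.

### What is new

Our contribution is the proof. The difficulty in stage 2 is that reattaching an exceptional vertex to $L$ may create a forbidden minor. We avoid this by also deleting the edges of $G-L$ at a bounded number of common neighbours of $L$. After that, any number of vertices can be attached to $L$ safely (Lemma 2). The deleted edges cost less than a single new edge at $L$ gains. So one exchange replaces stages 2 and 3, with no absorption and no case analysis. Stage 1 reduces to one inequality (Lemma 3).

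Several ingredients have precedents. The plan of finding heavy vertices and rewiring towards them is that of [7, 8]. The split of the quadratic form in Lemma 3 is the graph analogue of one used by Liu and O [3, Section 3] for clique tensors of $K_r$-minor-free graphs. Comparing two graphs through both Perron vectors is Rowlinson's technique [6]. The principle behind Lemma 2, that a bounded forbidden graph cannot use many interchangeable vertices, is standard; compare [1].

Sections 2–4 contain the whole proof for finite $\mathcal H$. Section 5 extends Lemma 2, the only step that uses finiteness, to all families. Section 6 is not needed for Theorem 1; it proves Theorems 1.2 and 1.3 of [10].

Throughout, $n$ is large and all asymptotic estimates depend only on $\mathcal H$. For a vector $x$ we write $x(S)=\sum_{v\in S}x_v$.

## 2. Elementary facts

Facts (A)–(D) are known, and we include their proofs. Let $\mathcal D$ be the class of graphs that have no minor of the form $H-S$ with $H\in\mathcal H$, $S\subseteq V(H)$ and $|S|=k$.

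**(A)** *The graph $K_k\vee F$ is free if and only if $F\in\mathcal D$. Every extremal graph of order $n$ has spectral radius at least $\lambda:=\sqrt{k(n-k)}$.*

At most $k$ branch sets of an $H$ minor in $K_k\vee F$ meet $K_k$, and the others give some $H-S$ as a minor of $F$. Conversely, an $H-S$ minor of $F$ extends to an $H$ minor by using $K_k$ for $S$. Each $H-S$ has more than $\alpha(H)$ vertices, so it has an edge. Hence $B_{k,n-k}$ is free. So is its subgraph $K_{k,n-k}$, which has spectral radius $\lambda$.

**(B)** *Members of $\mathcal D$ have no $K_{1,\alpha}$ minor, and so have maximum degree at most $\alpha-1$. With $t=k+\alpha$, any $k+1$ vertices of a free graph have fewer than $t$ common neighbours.*

Some member of $\mathcal H$ is a subgraph of $B_{k+1,\alpha}=K_k\vee K_{1,\alpha}$, so this book is not free. It arises from $K_{k+1,t}$ by contracting $k$ disjoint edges.

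**(C)** *Every free graph has an orientation with all out-degrees at most $d:=2^{t+2}$. In particular, each vertex set $U$ spans at most $d|U|$ edges.*

We use Mader's bound [4]: a nonempty graph $J$ with $e(J)\ge2^r|J|$ has a $K_r$ minor. This is trivial for $r=1$. For $r>1$, take $J$ minor-minimal subject to the inequality, and let $v$ be a non-isolated vertex. Contracting any edge $uv$ loses more than $2^r$ edges, so $J[N(v)]$ has minimum degree at least $2^r$. By induction it has a $K_{r-1}$ minor, to which we add $v$.

A free graph has no $K_{t+1}$ minor, so each of its nonempty subgraphs has a vertex of degree less than $d$. Remove such vertices one at a time, directing the remaining edges at each vertex away from it.

**(D)** *Let $F\in\mathcal D$ have order $n-k$, and put $\rho=\rho(K_k\vee F)$. The positive Perron vector $y$ of $K_k\vee F$ can be scaled to equal $1$ on $K_k$, and then*
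$$\frac{k}{\rho}\le y_v\le\frac{k}{\rho-\alpha+1}\qquad\text{for all }v\in V(F).\tag{1}$$

By symmetry $y$ is constant on $K_k$. For $v\in V(F)$ we have $\rho y_v=k+y(N_F(v))$, which gives the lower bound. For the upper bound, take $v\in V(F)$ with $y_v$ largest, and use (B) and $\rho\ge\lambda>\alpha$.

The next lemma replaces the absorbing argument.

**Lemma 2.** *There is a constant $h$ such that, for every graph $F$, if $F\cup hK_1\in\mathcal D$ then $F\cup mK_1\in\mathcal D$ for all $m$.*

*Proof for finite $\mathcal H$.* Take $h=\max_{H\in\mathcal H}|H|$. A branch set containing an isolated vertex consists of that vertex alone. So an $H-S$ minor of $F\cup mK_1$ uses at most $h$ of the $m$ added vertices, and is also a minor of $F\cup hK_1$. ∎

## 3. The $k$ heaviest vertices

**Lemma 3.** *Let $G$ be a free graph on $V=\{1,\dots,n\}$ with $\rho=\rho(G)\ge\lambda$. Let $x$ be a nonnegative unit eigenvector for $\rho$, with the vertices labelled so that $x_1\ge\dots\ge x_n$. Put $L=\{1,\dots,k\}$. Then $x_{k+1}=o(1)$, and every $u\in L$ satisfies*
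$$x_u=\frac1{\sqrt{2k}}+o(1),\qquad \deg u=n-o(n).$$

*Proof.* Let $m=\lceil\log n\rceil$ and $M=\{1,\dots,m\}\supseteq L$. Since $x$ is a unit vector, $x(V)\le\sqrt n$, and $x_v\le m^{-1/2}$ for $v\notin M$. Let $Z$ consist of $M$ and all vertices with more than $k$ neighbours in $M$. By (B),
$$|Z|\le m+tm^{k+1}=o(\sqrt n).$$

We bound $\rho/2=\sum_{uv\in E(G)}x_ux_v$ in three parts.

- Edges inside $Z$ contribute at most $d|Z|=o(\sqrt n)$.
- Edges with no end in $M$, grouped by their tails in the orientation of (C), contribute at most $dm^{-1/2}x(V)=o(\sqrt n)$.
- Every other edge joins $M$ to a vertex $v\notin Z$. Such a vertex has at most $k$ neighbours in $M$, and their entries sum to at most $x(L)$. These edges contribute at most $x(L)\,x(V\setminus L)$.

Therefore
$$\lambda\le\rho\le2\,x(L)\,x(V\setminus L)+o(\sqrt n).\tag{2}$$

Let $z$ be the unit vector equal to $1/\sqrt{2k}$ on $L$ and to $1/\sqrt{2(n-k)}$ elsewhere. By the AM–GM inequality and (2),
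$$(x^{T}z)^2=\left(\frac{x(L)}{\sqrt{2k}}+\frac{x(V\setminus L)}{\sqrt{2(n-k)}}\right)^2\ge\frac{2\,x(L)\,x(V\setminus L)}{\lambda}\ge1-o(1).$$
Hence $\|x-z\|^2=2-2x^Tz=o(1)$, which gives both claims about the entries. Finally, for $u\in L$,
$$(1-o(1))\sqrt{n/2}\le\rho x_u=x(N(u))\le z(N(u))+\sqrt n\,\|x-z\|\le\frac{\deg u}{\sqrt{2(n-k)}}+o(\sqrt n).$$
So $\deg u=n-o(n)$. ∎

## 4. Proof of Theorem 1

Let $G$ be extremal and put $\rho=\rho(G)$. By (A), Lemma 3 applies; take $x$ and $L$ from it. Let $a$ be the number of non-edges of $G$ with at least one end in $L$. We must show that $a=0$, so suppose that $a\ge1$.

**The exchange.** The set $R$ of common neighbours of $L$ has size $n-o(n)$. Choose any $W\subseteq R$ with $|W|=k+h$, and put
$$F=G[R\setminus W],\qquad U=W\cup\bigl(V\setminus(L\cup R)\bigr).$$
Form $G'$ from $G$ by adding the $a$ missing edges at $L$ and deleting every edge of $G-L$ that meets $U$. Thus
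$$G'=K_k\vee\bigl(F\cup|U|K_1\bigr).$$

**The graph $G'$ is free.** In $G$, contract a matching between $L$ and $k$ vertices of $W$. This turns $L$ into a clique joined to the rest of $R$, and $h$ vertices of $W$ remain. So $K_k\vee(F\cup hK_1)$ is a minor of $G$, and is therefore free. By (A) and Lemma 2, $G'$ is free.

**Few edges are deleted.** Each vertex outside $L\cup R$ has a non-neighbour in $L$, so $|U|\le a+k+h$. By (C), $U$ spans at most $d|U|$ edges. By (B) applied to $L\cup\{v\}$, each $v\in U$ has fewer than $t$ neighbours in $R$. Since $a\ge1$, the number $b$ of deleted edges satisfies
$$b\le(d+t)(a+k+h)=O(a).$$

**The spectral radius increases.** Let $\rho'=\rho(G')$, and let $y$ be the Perron vector of $G'$ from (D). The bound $y_v\ge k/\rho'$ also holds on $L$, where $y_v=1$. If $A$ and $A'$ are the adjacency matrices of $G$ and $G'$, then
$$(\rho'-\rho)\,x^Ty=x^T(A'-A)y=\sum_{uv\text{ added}}(x_uy_v+x_vy_u)-\sum_{uv\text{ deleted}}(x_uy_v+x_vy_u).$$
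Every added edge has an end in $L$, and no deleted edge does. So (1) and Lemma 3 give
$$(\rho'-\rho)\,x^Ty\;\ge\;a\,x_k\,\frac{k}{\rho'}-2b\,x_{k+1}\,\frac{k}{\rho'-\alpha+1}\;=\;\frac{ak}{\rho'}\left(\frac1{\sqrt{2k}}-o(1)\right)>0.$$
Thus $\rho'>\rho$, contradicting extremality. Hence $a=0$, and $G$ contains a spanning $B_{k,n-k}$.

**The bounds.** Now (D) applies to $G$ itself. With $y$ its Perron vector, the eigenvalue equation at a vertex of $L$ reads $\rho-k+1=y(V\setminus L)$. By (1),
$$(\rho-k+1)(\rho-\alpha+1)\le k(n-k)\le(\rho-k+1)\rho.$$
Solving the two quadratic inequalities gives
$$\frac{k-1}2+\sqrt{k(n-k)+\frac{(k-1)^2}4}\;\le\;\rho\;\le\;\frac{k+\alpha-2}2+\sqrt{k(n-k)+\frac{(k-\alpha)^2}4}.$$
Both square roots equal $\sqrt{kn}+O(n^{-1/2})$. ∎

## 5. Lemma 2 for infinite families

The proof in [10] uses the number $\max_{H\in\mathcal H}|H|$, so an infinite family must first be reduced to a finite one. The graph minor theorem [5] provides such a reduction, and would serve here too. We can avoid it because the members of $\mathcal D$ have a very simple structure.

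**Lemma 4.** *A connected graph $J\in\mathcal D$ has at most $\alpha^3+\alpha$ vertices of degree other than $2$.*

*Proof.* We may assume $|J|\ge3$. Every spanning tree of $J$ has fewer than $\alpha$ leaves, since otherwise contracting its non-leaves gives a $K_{1,\alpha}$ minor. In particular, $J$ has fewer than $\alpha$ vertices of degree $1$.

Take a maximal set $S$ of vertices of degree at least $3$ with pairwise distances at least $3$. The stars at these vertices are disjoint, so they extend to a spanning tree. This tree has at least $|S|$ leaves, so $|S|<\alpha$. Every vertex of degree at least $3$ is within distance $2$ of $S$, and by (B) a ball of radius $2$ has at most $\alpha^2$ vertices. ∎

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $a_1,a_2,\dots$ has indices $i<j$ with $a_i\le a_j$. Higman's lemma [2] states that the finite sequences over a wqo form a wqo, where one sequence is below another if it is termwise below a subsequence of the other. In particular, $\mathbb N^r$ is a wqo under the coordinatewise order.

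*Proof of Lemma 2 in general.* By Lemma 4 and (B), every connected member of $\mathcal D$ is a subdivision of one of finitely many multigraphs, with loops allowed. A subdivision of a fixed multigraph is described by its vector of path lengths, and a coordinatewise smaller vector gives a minor. So the connected members of $\mathcal D$ form a wqo under the minor relation. Applying Higman's lemma to lists of components, so does $\mathcal D$.

For $F\in\mathcal D$, let $m(F)$ be the least $m$ with $F\cup mK_1\notin\mathcal D$, if there is one. It suffices to show that these numbers are bounded. If they are not, choose $F_1,F_2,\dots\in\mathcal D$ with $m(F_1)<m(F_2)<\cdots$. For some $i<j$, $F_i$ is a minor of $F_j$. Then $F_i\cup m(F_i)K_1\notin\mathcal D$ is a minor of $F_j\cup m(F_i)K_1\in\mathcal D$, a contradiction. ∎

This completes the proof of Theorem 1 for every family.

## 6. The two companion theorems

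The family $\Gamma(\mathbb H)$ of [10] consists, for each $H$, of the subgraph-minimal graphs $H-S$ with $|S|=k$. So $\mathcal D$ is exactly the class of $\Gamma(\mathbb H)$-minor-free graphs. It is closed under disjoint unions if all members of $\Gamma(\mathbb H)$ are connected. The following statement therefore contains Theorems 1.2 and 1.3 of [10].

**Theorem 5.** *Let $G=K_k\vee F$ be extremal of sufficiently large order $n$.*

*(a) $F\in\mathcal D$, and adding any edge to $F$ gives a graph outside $\mathcal D$.*

*(b) If $\mathcal D$ is closed under disjoint unions, then $F$ has the most edges among the members of $\mathcal D$ of order $n-k$.*

*Proof.* Part (a) follows from (A), since adding an edge to a connected graph increases its spectral radius. For (b), call a member of $\mathcal D$ *densest* if it has the most edges among the members of its order.

**Claim.** *For fixed $q$ and large $n$, every union $J$ of at most $q$ components of $F$ is densest.*

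Let $\rho$ and $y$ be as in (D), and put $s=|J|$ and $c=k/(\rho-2)$. By (1), $y_v=(1+o(1))c$ on $J$. By Lemma 4 and (B), $\sum_{v\in J}|\deg_Jv-2|=O(q)$. Summing the eigenvalue equations over $J$ gives
$$(\rho-2)\,y(J)=ks+\sum_{v\in J}(\deg_Jv-2)\,y_v.$$
Multiplying by $c$, we obtain
$$k\,y(J)=ksc+\bigl(2e(J)-2s+o(1)\bigr)c^2.\tag{3}$$

The form $y^T(A-\rho I)y$ equals $0$. Let $A_J$ and $y_J$ be the restrictions of $A$ and $y$ to $J$. Since $(A_J-\rho I)y_J=-k\mathbf 1$, the terms of the form that involve $J$ sum to
$$2k\,y(J)+y_J^T(A_J-\rho I)y_J=k\,y(J).$$

Suppose that $J'\in\mathcal D$ has order $s$ and more edges than $J$. Replace $J$ by $J'$, which keeps the graph free, and replace $y_J$ by the constant $c$. Those terms now sum to
$$2ksc+\bigl(2e(J')-\rho s\bigr)c^2=ksc+\bigl(2e(J')-2s\bigr)c^2,$$
which exceeds (3). The form has become positive, so the new graph has spectral radius greater than $\rho$. This contradiction proves the claim.

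Let $\mu=\sup e(J)/|J|$ over the nonempty members of $\mathcal D$, or equivalently over the connected ones.

*Suppose that $\mu$ is not attained.* Then it is approached by connected members of unbounded order. These satisfy $e(J)=|J|+O(1)$ by Lemma 4 and (B), so $\mu=1$. Thus $\mathcal D$ consists of forests and contains trees of every order. By the claim with $q=2$, $F$ is connected. So $F$ is a tree, and is densest.

*Suppose that $\mu$ is attained by a graph $J_0$ of order $p$.* Define the *defect* of $J\in\mathcal D$ as $p(\mu|J|-e(J))$. It is a nonnegative integer and is additive over components. Let $g(s)$ be the least defect at order $s$. Adding a copy of $J_0$ shows that $g(s+p)\le g(s)$. Hence $g$ vanishes on multiples of $p$, and there is an $s_0$ such that $g(s)$ depends only on $s\bmod p$ for $s\ge s_0$. Apply the claim with $q=s_0+p$.

Among any $p$ components of $F$, some nonempty subcollection has total order divisible by $p$, by the pigeonhole principle on partial sums. By the claim, its union has defect $0$. Discard such subcollections as long as more than $q$ components remain.

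The remaining graph $J$ has the same defect as $F$, and by the claim this defect is $g(|J|)$. Either $J=F$, or $|J|\ge s_0$ and $|J|\equiv|F|\pmod p$. In both cases $g(|J|)=g(|F|)$, so $F$ is densest. ∎
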